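# Exact Observation Time for Crystal Symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** The time needed for averaged atomic positions to display a lattice is found for a three-dimensional anharmonic crystal with overdamped dynamics. The displacements are vectors, and the interaction is uniformly convex, with bounded curvature and finite range. Neither anharmonicity nor temperature is assumed to be small. For $N$ atoms and resolution $\varepsilon$, the lattice appears abruptly at the time $(2\kappa\ln N/\varepsilon^2)^2$, where $\kappa$ is explicitly expressed through the isothermal elastic moduli. The threshold is set by mesoscopic fluctuations of size of order $\ln N$.

## 1. Time Scales of Observation

A snapshot of a warm crystal has no symmetry, since every atom is displaced from its site. The lattice belongs to the positions averaged over time. How long does one have to average?

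Yukalov and Yukalova [1] argued that the local-equilibrium time $\tau_{loc}$ is not enough, and required
$$\tau_{obs}\gg\tau_f,\qquad \tau_f\sim\frac{l_f}{a_0}\,\tau_{loc}. \tag{1}$$
Here $\tau_f$ is the lifetime of a mesoscopic fluctuation, whose size $l_f$ lies between the interatomic distance $a_0$ and the size of the sample. Criterion (1) is an order-of-magnitude estimate that leaves $l_f$ undetermined, and it keeps this form in their recent review [2]. Our purpose is to derive the threshold from a microscopic model, together with its exact constant.

Let $u(s,x)$ be the displacement of atom $x$ at time $s$. Define the averaged displacement and the *distortion*
$$\bar u_t(x)=\frac1t\int_0^t u(s,x)\,ds,\qquad \Delta(t)=\min_{z\in\mathbb R^3}\max_x|\bar u_t(x)-z| . \tag{2}$$
The symmetry is observed with resolution $\varepsilon$ when $\Delta(t)\le\varepsilon$, that is, when all averaged positions are within $\varepsilon$ of a shifted ideal lattice. We prove that this is governed by the *threshold time*
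$$\tau_N=\left(\frac{2\kappa\ln N}{\varepsilon^2}\right)^2 , \tag{3}$$
with $\kappa$ given after Eq. (14).

For any $\delta>0$, the following holds with probability tending to one as $N\to\infty$. At the *mesoscopic stage* $t\le(1-\delta)\tau_N$, the symmetry is not observed. At the *macroscopic stage* $t\ge(1+\delta)\tau_N$, it is observed. The complete theorem is in Section 4.

## 2. Anharmonic Lattice Model

The control of slow relaxation by rare, long-lived regions was discussed for droplets by Huse and Fisher [3]. The closest rigorous work is that of Deuschel [4], who obtained dimension-dependent large deviations of time averages for scalar diffusions with linear interaction.

For scalar anharmonic fields, the hydrodynamic limit and Gaussian fluctuations are known [5–7]. There are quantitative versions [8] and nonconvex extensions [9]. Vector fields have been studied statically at low temperature [10]. To our knowledge, these works do not give the exact tail of the time average of one anharmonic atom, which is what (3) requires. For vector fields, moreover, the maximum principle and the Nash–Aronson bounds of the scalar theory are unavailable.

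Label the $N=L^3$ sites of a periodic Bravais lattice by $x\in(\mathbb Z/L\mathbb Z)^3$. Let $\mathcal B\subset\mathbb Z^3$ be a finite set containing the three basis vectors. For $u(x)\in\mathbb R^3$, put $\nabla u(x)=(u(x+b)-u(x))_{b\in\mathcal B}$, and denote the adjoint of $\nabla$ by $\nabla^*$. The energy is
$$H=\sum_xW(\nabla u(x)),\qquad 0<c_-\le W''\le c_+ , \tag{4}$$
with $W''$ uniformly continuous. Many-body forces are allowed, and no symmetry of $W$ is needed.

We fix the center of mass and take the Langevin dynamics with unit friction at temperature $T>0$,
$$du=-\nabla^*W'(\nabla u)\,ds+\sqrt{2T}\,\Pi\,dB . \tag{5}$$
The $B(\cdot,x)$ are independent Brownian motions in $\mathbb R^3$, and $\Pi$ subtracts the spatial mean.

Below, $\|\cdot\|$ is the $\ell^2$ norm on the lattice, $\|\cdot\|_p$ is the $L^p$ norm over the noise, and $K_r=\{|x|_\infty\le r\}$. Constants $C,c>0$ never depend on $L$ or $t$. Fields of zero mean obey the Poincaré and Sobolev inequalities
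$$\|w\|\le CL\|\nabla w\|,\qquad \|w\|_{\ell^6}\le C\|\nabla w\| . \tag{6}$$
The second also holds on every cube $K_r$ after the mean over the cube is subtracted.

By (4) and (6), the flow (5) contracts at rate $c/L^2$. It therefore has a unique stationary solution $u$, which is a function of the noise. This solution is reversible, its law at a fixed time is proportional to $e^{-H/T}$, and $Eu=0$ by translation invariance.

**Perturbations.** Change $u(s_0)$ by $w_0$ and add a force $v$, both of zero mean. The change $w$ of the solution satisfies
$$\partial_sw+\nabla^*a\nabla w=v , \tag{7}$$
where $a(s,x)$ is symmetric and $c_-\le a\le c_+$. Multiplying by $w-w_0$ and using Young's inequality, we get for every $S>0$
$$\frac1S\int_{s_0}^{s_0+S}\|\nabla w\|^2ds\le Cd^2,\qquad d^2\equiv\|\nabla w_0\|^2+\int_{s_0}^\infty\|v\|^2ds . \tag{8}$$

Regard $d$ as a distance between realizations of $u(s_0)$ and of the later noise. By Caffarelli's theorem [11], a measure more log-concave than a Gaussian one is its image under a contraction. Borell's isoperimetric inequality [12] then gives
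$$P(\mathcal E)\ge\tfrac12\quad\Longrightarrow\quad P\big(d(\cdot,\mathcal E)>R\big)\le e^{-cR^2}. \tag{9}$$
Hence $d$-Lipschitz functions have Gaussian tails. In particular, (6) yields $E|u(s,x)|^2\le C$.

**Elastic moduli.** For a $3\times3$ matrix $F$, put $\hat F=(Fb)_{b\in\mathcal B}$. For $J=(J_b)_{b\in\mathcal B}$, put $\check J=\sum_bJ_b\otimes b$, so that $\check J\cdot F=J\cdot\hat F$. The free energy under the strain $F$ and the *isothermal elastic tensor* are
$$f_L(F)=-\frac TN\ln\int \exp\Big\{-\frac1T\sum_xW(\hat F+\nabla u(x))\Big\}du,\qquad A_L=f_L''(0), \tag{10}$$
where the integral is over fields of zero mean.

From now on $a=W''(\nabla u)$, unless stated otherwise. Let $\chi$ be the unique bounded zero-mean solution of the backward equation
$$\partial_s\chi=\nabla^*J,\qquad J=a(\hat F+g),\qquad g=\nabla\chi . \tag{11}$$
It is stationary, and $\chi(s)$ depends only on $a$ at later times. We have
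$$Eg=0,\qquad E[g\cdot J]=0,\qquad E\check J=A_LF . \tag{12}$$
The second equality says that $E\|\chi\|^2$ is constant in time. For the third, differentiate the mean stress $f_L'(F)$ using the stationary solution of the strained dynamics. The derivative of that solution obeys (11) with time reversed, and $u$ is reversible.

It follows from (12) that $E|g|^2\le C|F|^2$ and $c\le A_L\le C$. Denote by $[\cdot]_m$ the spatial average over a translate of $K_m$.

**Lemma 1.** *The limit $A=\lim_{L\to\infty} A_L$ exists. The variables $|g|^2$ are uniformly integrable in $L$, and*
$$\lim_{m\to\infty}\lim_{L\to\infty}\Big(\|[g]_m\|_2+\|[\check J]_m-AF\|_2\Big)=0 . \tag{13}$$

*Proof.* Take one family $B(\cdot,x)$, $x\in\mathbb Z^3$. Drive each finite system by the motions in a centered cube $\Lambda_L$ of side $L$, and extend it periodically.

Cyclic shifts of $\Lambda_L$ converge strongly, as operators on $L^2(P)$, to the shifts of $\mathbb Z^3$, as is seen on functions of finitely many motions. Hence strong and weak $L^2$ limits of our fields are stationary. They are spatially ergodic because the motions are independent.

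For $\gamma>0$, let $u_L^\gamma$ be the stationary solution of (5) with $\Pi$ omitted and the drift $-\gamma u$ added. For $z=u_L-\Pi u^\gamma_L$, stationarity gives
$$c_-E|\nabla z|^2\le\gamma E[z\cdot(u_L-z)]\le\tfrac\gamma4E|u_L|^2\le C\gamma .$$
For $y=u^\gamma_L-u^\gamma_{L'}$ with $L'>L$, apply Itô's formula to $\sum_xe^{-\beta|x|}|y|^2$. If $\beta=c\sqrt\gamma$, the terms containing the gradient of the weight are absorbed, and
$$\gamma\sum_xe^{-\beta|x|}E|y|^2\le C\sum_{x\notin\Lambda_L}e^{-\beta|x|}\longrightarrow0 .$$
Thus $\nabla u_L$ and $a_L$ converge in $L^2(P)$.

Let $g$ now be a weak limit point of $g_L$, and let $J=a(\hat F+g)$ be the corresponding limit of $J_L$. The field $\chi_L-[\chi_L]_m$ is a fixed linear combination of translates of $g_L$. So it converges weakly to a stationary field $\chi^m$ with
$$\nabla\chi^m=g-[g]_m,\qquad \partial_s\chi^m=\nabla^*(J-[J]_m).$$
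Since $E|\chi^m|^2$ is constant, $E[(g-[g]_m)\cdot(J-[J]_m)]=0$. Letting $m\to\infty$ and using the ergodic theorem, we get $E[g\cdot J]=0$.

The same argument, applied to the difference of two limit points, gives $E[(g-g')\cdot a(g-g')]=0$. Hence the limit is unique. Finally,
$$E[g_L\cdot a_Lg_L]=-E[g_L\cdot a_L\hat F]\to-E[g\cdot a\hat F]=E[g\cdot ag],$$
so the convergence is strong. All assertions now follow from (12) and the ergodic theorem. ∎

Define the acoustic matrix $\Gamma(k)$ by $z\cdot\Gamma(k)z=(z\otimes k)\cdot A(z\otimes k)$, and put
$$\Sigma=\frac{2T}{3\pi^{3/2}}\int_{|k|=1}\Gamma(k)^{-3/2}\,\frac{dk}{4\pi}. \tag{14}$$
The constant $\kappa$ in (3) is the largest eigenvalue of $\Sigma$. For a cubic crystal $\Sigma$ is a multiple of the identity, and (14) is the same angular average that defines the Debye sound velocity.

## 3. Reduction to Harmonic Lattice

Let $\nabla_0$ be the gradient along the three basis vectors. Let $h$ be the stationary solution of the harmonic equation with the same noise,
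$$dh=-\nabla_0^*A\nabla_0h\,ds+\sqrt{2T}\,\Pi\,dB . \tag{15}$$
Throughout, $l=\sqrt t$.

**Proposition.** *For every $\delta>0$ there is $l_0$ such that, for $l\ge l_0$, $L\ge l_0l$ and $2\le p\le l^{11/10}$,*
$$\|\bar u_t(x)-\bar h_t(x)\|_p\le\delta\sqrt{p/l}. \tag{16}$$

The idea is to homogenize (7) only down to an intermediate scale $\rho$. If $\rho\gg l^{1/3}$, homogenization fails with probability $e^{-c\rho^3}$, which is negligible against $e^{-Cl}$. If $\rho\ll l^{1/2}$, the scales below $\rho$ can be handled by the Sobolev inequality. We use $\rho\approx l^{2/5}$.

Lemma 3 uses the oscillating test functions of Murat and Tartar [13]. Lemma 4 uses the compactness method of Avellaneda and Lin [14]. Related regularity theories for continuum parabolic problems are in [15,16].

Put $Q_r(s)=(s-r^2,s]\times K_r$. Write $\langle\cdot\rangle_Q$ for the mean over $Q$, and $\|\cdot\|_Q$ for the root mean square. Fix a dense sequence $\varphi_i$ of continuous functions on the unit cylinder, and rescale them to $Q$.

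Call a coefficient $a$ *$\eta$-regular* on $Q$ if, for each of the nine unit matrices $F$, there are fields $\chi,J$ with $\partial_s\chi=\nabla^*J$ on $Q$ such that
$$\|\nabla\chi\|_Q\le C_0,\qquad \|J-a(\hat F+\nabla\chi)\|_Q<\eta,$$
$$|\langle\varphi_i\nabla\chi\rangle_Q|+|\langle\varphi_i(\check J-AF)\rangle_Q|\le\eta\qquad(i\le1/\eta). \tag{17}$$
Here $C_0$ is a large constant independent of $\eta$.

**Lemma 2.** *For every $\eta>0$ there are $c,r_0>0$ such that, for $r_0\le r\le L/4$, the coefficient $W''(\nabla u)$ is $\eta$-regular on $Q=Q_r(s)$ with probability at least $1-e^{-cr^3}$.*

*Proof.* Use the fields (11). For large $r$, each of the following three events has probability at least $5/6$.

The first event is $\|g\|_Q\le C_0$ for all nine $F$. Its probability is bounded by Markov's inequality.

The second is the last line of (17). Replacing $g$ and $\check J$ there by $[g]_m$ and $[\check J]_m$ makes an error that vanishes in $L^2(P)$ as $r\to\infty$, and then (13) applies.

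The third is
$$\big\|(\hat F+g)\,1_{\{|\hat F+g|>M\}}\big\|_Q\le\frac{\eta}{3c_+}.$$
By uniform integrability, it has the required probability for a large $M=M(\eta)$.

On the intersection $\mathcal E$ of these events, every $a'$ with $c_-\le a'\le c_+$ and $\|a'-a\|_Q\le\eta/(3M)$ is $\eta$-regular, with the same $\chi$ and $J$.

Take $s_0=s-r^2$ in (8). A realization with $d(\cdot,\mathcal E)^2\le\beta r^3$ differs from one in $\mathcal E$ by a field with $\|\nabla w\|_Q^2\le C\beta$. For small $\beta$, uniform continuity of $W''$ gives the required bound on $a'-a$. The lemma follows from (9). ∎

The next two lemmas are deterministic. Multiplying (7) by $w$ times a squared cutoff function gives, for $\vartheta<1$ and large $r$, the Caccioppoli inequality
$$r\|\nabla w\|_{Q_{\vartheta r}}\le C_\vartheta\big(\|w\|_{Q_r}+r^2\|v\|_{Q_r}\big). \tag{18}$$

**Lemma 3.** *Let $r_n\to\infty$ and $\eta_n\to0$, and let $a_n$ be $\eta_n$-regular on $Q_{r_n}(0)$. Let $w_n$ solve (7) there, with $\|w_n\|_{Q_{r_n}}+r_n^2\|v_n\|_{Q_{r_n}}\le C$. In the variables $\sigma=s/r_n^2$, $y=x/r_n$, a subsequence of $w_n$ converges in $L^2$ on every smaller cylinder to a solution of*
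$$\partial_\sigma w=\operatorname{div}(A\nabla_yw)+v , \tag{19}$$
*where $v$ is the weak limit of $r_n^2v_n$.*

*Proof.* By (18), the rescaled gradients and fluxes are bounded in $L^2$ on smaller cylinders. The equation bounds the time derivatives in a negative Sobolev space. The Aubin–Lions lemma therefore gives strong compactness. In the limit, $\partial_\sigma w=\operatorname{div}j+v$, where $j$ is the weak limit of $r_n\sum_b(a_n\nabla w_n)_b\otimes b$.

The equation for $\chi_n$ bounds the time derivative of a smooth spatial average of $\chi_n/r_n$. So, after subtracting a constant, $\chi_n/r_n$ is bounded by the Poincaré inequality, and is strongly compact in the same way. By (17), its limit has zero gradient and zero time derivative. Adjusting the constant, we get $\psi_n/r_n\to Fy$ for $\psi_n=Fx+\chi_n$.

For a smooth, compactly supported $\phi$, omitting the index $n$,
$$\frac d{ds}\sum_x\phi\,w\cdot\psi=\sum_x\big[\,w\cdot\psi\,\partial_s\phi+\phi\,v\cdot\psi-\nabla(\phi\psi)\cdot a\nabla w+\nabla(\phi w)\cdot J\,\big].$$
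Integrate in time and rescale. The terms with $\phi$ undifferentiated that contain $\nabla w$ combine into $\phi\nabla w\cdot(J-a\nabla\psi)$, which contributes $O(\eta_n)$. Every other term is a product of a strongly and a weakly convergent factor. Thus
$$\int\big[\,w\cdot Fy\,\partial_\sigma\phi+\phi\,v\cdot Fy-j\cdot(Fy\otimes\nabla_y\phi)+AF\cdot(w\otimes\nabla_y\phi)\big]=0 .$$
Subtracting the limit equation tested with $\phi Fy$ gives $\int\phi\,j\cdot F=\int\phi\,AF\cdot\nabla_yw$. Hence $j=A\nabla_yw$. ∎

Put $\mu_r(s)=\langle w\rangle_{Q_r(s)}$ and $\omega_r(s)=\|w-\mu_r(s)\|_{Q_r(s)}$.

**Lemma 4.** *There are $\theta<1/4$, depending only on $A$, and $\eta_0,C>0$ with the following property. If $r$ is large and $a$ is $\eta_0$-regular on $Q_r$, every solution of (7) satisfies*
$$\omega_{\theta r}\le\theta^{3/4}\omega_r+Cr^2\|v\|_{Q_r}. \tag{20}$$

*Proof.* Solutions of the constant-coefficient system (19) with $v=0$ are smooth, and satisfy $\omega_\theta\le C_A\theta\,\omega_1$. Choose $\theta$ with $C_A\theta<\theta^{3/4}$.

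Suppose that (20) fails along a sequence with $r\to\infty$, $\eta_0\to0$ and $C\to\infty$. Normalize $\mu_r=0$ and $\omega_r=1$. Since $\omega_{\theta r}$ is bounded, $r^2\|v\|_{Q_r}\to0$. Lemma 3 then produces a solution of (19) with $v=0$, $\omega_1\le1$ and $\omega_\theta\ge\theta^{3/4}$, a contradiction. ∎

Both lemmas also apply to the operator in (15). It is $\eta$-regular for every $\eta$, with $\chi=0$ and $J=AF$.

**Proof of the Proposition.** We may take $x=0$. Let $w$ solve (7) on $(-\infty,t]$ and vanish at $-\infty$, with a zero-mean force satisfying $\int_{-\infty}^t\|v\|^2ds\le1$. Put $\bar w=t^{-1}\int_0^tw(s,0)\,ds$. Let $w^A$ and $\bar w^A$ be the same objects for the operator in (15), with the same $v$.

*Step 1: descent through the scales.* Let $\mathcal S$ be the set of numbers $l\theta^k$, $k\in\mathbb Z$, lying in $[l^{2/5},L/4]$. Call its smallest element $\rho$ and its largest $R_+$. Put
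$$\nu_R(s)^2=\int_{s-R^2}^s\|v\|^2\,ds'\quad(R<R_+),\qquad \nu_{R_+}=1 .$$
Then $R^2\|v\|_{Q_R(s)}\le CR^{-1/2}\nu_R(s)$. The contraction rate $c/L^2$ gives $\|w(s)\|\le CL$, and hence $\|w\|_{Q_{R_+}(s)}\le CR_+^{-1/2}$.

Suppose that $r\in\mathcal S$ and that $a$ is $\eta_0$-regular on $Q_R(s)$ for all larger $R\in\mathcal S$. Iterating (20), we obtain
$$\omega_r(s)\le C\sum_{R\in\mathcal S,\ R\ge r}(r/R)^{3/4}R^{-1/2}\nu_R(s). \tag{21}$$
Since $\nu_R\le1$ and $|\mu_{\theta R}-\mu_R|\le C\omega_R$, it follows that
$$\|w\|_{Q_r(s)}\le Cr^{-1/2}. \tag{22}$$

*Step 2: the value at one site.* The Sobolev inequality on $K_{r/2}$ and (18) give, for any constant vector $z$ and without any regularity assumption,
$$\int_{s-r^2/4}^s|w(s',0)-z|^2ds'\le C\big(r^3\|w-z\|^2_{Q_r(s)}+r^2\nu_r(s)^2\big). \tag{23}$$

Let $R_*$ be the smallest element of $\mathcal S$ exceeding $l$ such that $a$ is $\eta_0$-regular on $Q_R(t)$ for all larger $R\in\mathcal S$. It exists, since the condition is empty for $R_+$. Taking $r=R_*$, $s=t$ and $z=0$ in (22) and (23), we get the rough bounds
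$$|\bar w|\le CR_*/l,\qquad|\bar w^A|\le C. \tag{24}$$

*Step 3: smoothing.* Divide $[0,t]$ into $n_t=\lceil4t/\rho^2\rceil$ equal intervals with right endpoints $s_j$. Write $\{f\}=n_t^{-1}\sum_jf(s_j)$. For $\eta\le\eta_0$, let $\mathcal G_\eta$ be the event that $a$ is $\eta$-regular on $Q_R(s_j)$ for all $j$ and all $R\in\mathcal S$.

Each instant lies in at most $1+R^2n_t/t$ of the intervals $(s_j-R^2,s_j]$. Therefore $\{\nu_R\}\le C\min(1,R/l)$. On $\mathcal G_\eta$, Eq. (21) now yields, for $r\in\mathcal S$ with $r\le l$,
$$\{\omega_r\}\le Cr^{3/4}\Big(l^{-1}\sum_{r\le R\le l}R^{-1/4}+\sum_{R>l}R^{-5/4}\Big)\le C\,\frac{r^{1/2}}l .$$

By (23), the average of $w(\cdot,0)$ over the $j$-th interval differs from $\mu_\rho(s_j)$ by at most $C(\rho^{1/2}\omega_\rho(s_j)+\nu_\rho(s_j))$. Average this over $j$, and add the differences $\mu_{\theta R}-\mu_R$ up to the scale $r$. The result is
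$$|\bar w-\{\mu_r\}|\le C\,\frac{\rho+r^{1/2}}l\le Cl^{-1/2}\big(l^{-1/10}+(r/l)^{1/2}\big). \tag{25}$$
The same bound holds for $w^A$.

*Step 4: comparison.* We claim that, for small $\eta$ and large $l$ and $L/l$, uniformly in $v$,
$$|\bar w-\bar w^A|\le\delta\,l^{-1/2}\qquad\text{on }\mathcal G_\eta . \tag{26}$$
Suppose that this fails along a sequence with $\eta\to0$, $l\to\infty$ and $L/l\to\infty$. Consider the rescaled fields $l^{1/2}w(t+l^2\sigma,ly)$ and $l^{1/2}w^A(t+l^2\sigma,ly)$.

Their common force $l^{5/2}v$ is bounded in $L^2$. By (22), their mean squares on the cylinder of radius $R=\theta^{-k}$ are at most $C/R$. By Lemma 3 and a diagonal argument, subsequences of both converge locally in $L^2$ to solutions of (19) with the same force.

The difference of the two limits solves the homogeneous system on $(-\infty,0]\times\mathbb R^3$. By interior estimates, it is bounded by $CR^{-1/2}$ on the cylinder of radius $R/2$. Letting $R\to\infty$ shows that it vanishes. Therefore
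$$l^{1/2}\|w-w^A\|_{Q_{2l}(t)}\to0 .$$

For fixed $r/l=\theta^k\le1$, all cylinders $Q_r(s_j)$ lie in $Q_{2l}(t)$. So the quantities $\{\mu_r\}$ for $w$ and $w^A$ differ by $o(l^{-1/2})$. Taking $k$ large in (25) gives a contradiction, and (26) follows.

*Step 5: moments.* Let $Y$ be a component of $\bar u_t(0)-\bar h_t(0)$, so that $EY=0$. The drifts have bounded continuous derivatives and are contracting, so $Y$ is Malliavin differentiable. Its derivative in the direction $v$ is the corresponding component of $\sqrt{2T}(\bar w-\bar w^A)$.

The Maurey–Pisier inequality [17] states that $\|Y\|_p\le C\sqrt p\,\big\||DY|\big\|_p$ for $p\ge2$, where $|DY|$ is the norm of this derivative. By (24) and (26),
$$\big\||DY|\big\|_p\le C\delta\,l^{-1/2}+C\|R_*/l\|_{2p}\,P(\mathcal G_\eta^c)^{1/(2p)} .$$

If $R_*=r>l/\theta$, then $a$ is not $\eta_0$-regular on $Q_r(t)$. Lemma 2 therefore gives $\|R_*/l\|_{2p}\le C$ for $p\le l^{11/10}$. It also gives
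$$P(\mathcal G_\eta^c)\le Ct\,e^{-cl^{6/5}} .$$
So the last term in the bound on $DY$ is at most $Ce^{-cl^{1/10}}=o(l^{-1/2})$. Since $\delta$ is arbitrary, (16) follows. ∎

## 4. Exact Results and Conclusions

**Theorem.** *Consider the model (4), (5) at any temperature, and fix $\varepsilon>0$.*

*(a) If $N\to\infty$ and $(\ln N)^{20/11}\le t\le N^{o(1)}$, then*
$$\frac{t^{1/4}\,\Delta(t)}{\sqrt{2\kappa\ln N}}\to1\qquad\text{in }L^1(P). \tag{27}$$

*(b) For every $\delta>0$ and every choice of $t=t(N)>0$, as $N\to\infty$,*
$$P(\Delta(t)\le\varepsilon)\to\begin{cases}0,& t\le(1-\delta)\tau_N,\\ 1,& t\ge(1+\delta)\tau_N .\end{cases}$$

*(c) Let $t=\alpha\tau_N$ with $\alpha>0$ fixed. There are $0<c_1<c_2$ such that the following holds with probability tending to one. Whenever $|x-y|\le c_1\ln N$, one has $|\bar u_t(x)-\bar u_t(y)|\le\varepsilon/2$. The mean of $\bar u_t$ over any cube of radius between $c_2\ln N$ and $L/4$ has modulus at most $\varepsilon/4$.*

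*(d) If $t\to\infty$ and $L/\sqrt t\to\infty$, then $\bar u_t(x)$ obeys a large deviation principle with speed $\sqrt t$ and rate $\frac12z\cdot\Sigma^{-1}z$. In particular,*
$$P(|\bar u_t(x)|>\varepsilon)=\exp\Big\{-(1+o(1))\frac{\varepsilon^2\sqrt t}{2\kappa}\Big\}. \tag{28}$$

*Proof.* Let $\Omega(k)$ be the Fourier symbol of $\nabla_0^*A\nabla_0$. It satisfies $\Omega(k)=\Gamma(k)+O(|k|^3)$ and $c|k|^2\le\Omega(k)\le C|k|^2$. The Gaussian field $\bar h_t$ has covariance
$$G(x)=\frac TN\sum_{k\ne0}e^{ik\cdot x}\,\Omega(k)^{-1}\Psi\big(t\Omega(k)\big),\qquad \Psi(z)=2\int_0^1(1-s)e^{-zs}ds . \tag{29}$$
The summand is bounded by $C\min(|k|^{-2},t^{-1}|k|^{-4})$.

Substitute $k=q/l$ and use $\int_0^\infty\Psi(q^2)\,dq=\frac43\sqrt\pi$. When $l\to\infty$ and $L/l\to\infty$, dominated convergence gives
$$l\,G(0)\to T\int\Gamma(q)^{-1}\Psi(\Gamma(q))\,\frac{d^3q}{(2\pi)^3}=\Sigma .$$
The same bound on the summand gives $E|\bar h_t(x)-\bar h_t(y)|^2\le C|x-y|/t$. By the Hausdorff–Young inequality it also gives $\sum_x|G(x)|^4\le C$, because $|k|^{-8/3}$ is integrable near the origin.

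*Part (d).* The Gaussian vector $\bar h_t(x)$ obeys the stated principle. For any $M,\beta>0$, apply (16) with $p=Ml$ and $\delta=\beta/(e\sqrt M)$. For large $l$, Markov's inequality gives
$$P(|\bar u_t(x)-\bar h_t(x)|>\beta)\le e^{-Ml}.$$
So the two vectors are exponentially equivalent and obey the same principle.

*Part (a).* Apply (16) with $p=\ln N$. Since $N^{1/p}=e$,
$$E\max_x|\bar u_t(x)-\bar h_t(x)|=o\big(\sqrt{\ln N/l}\,\big). \tag{30}$$
It remains to prove (27) for the distortion $\Delta_h$ of $\bar h_t$. The Gaussian bound on maxima, applied to a finite net of directions, gives $E\Delta_h\le(1+o(1))\sqrt{2\kappa\ln N/l}$.

For the lower bound, let $\xi$ be a unit eigenvector of $\Sigma$ with eigenvalue $\kappa$. By symmetry of the Gaussian law, $E\Delta_h\ge E\max_x\xi\cdot\bar h_t(x)$.

At most $C(l/\beta)^4=N^{o(1)}$ sites have $|G(x)|>\beta/l$. Hence one can select $N^{1-o(1)}$ sites whose mutual covariances are at most $\beta/l$. The Sudakov–Fernique comparison with independent variables gives
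$$E\Delta_h\ge(1-o(1))\sqrt{2(\kappa-\beta)\ln N/l}.$$
Here $\beta>0$ is arbitrary. Gaussian concentration gives $\operatorname{Var}\Delta_h\le C/l$, and (27) follows.

*Part (b).* The distortion is a seminorm of $\bar u_t$, and $\bar u_{nt}$ is the mean of $n$ fields distributed as $\bar u_t$. So, for convex increasing $\Phi$ and integer $n$,
$$E\Phi(\Delta(nt))\le E\Phi(\Delta(t)). \tag{31}$$

If $t\ge(1+\delta)\tau_N$, write $t=nt'$ with $t'$ between $(1+\delta)\tau_N$ and twice that value. Take $\Phi(z)=(z-\varepsilon(1+\delta)^{-1/4})_+$. Then $E\Phi(\Delta(t'))\to0$ by (27). Markov's inequality and (31) give $P(\Delta(t)>\varepsilon)\to0$.

Put $t_1=(\ln N)^{20/11}$. For $t_1\le t\le(1-\delta)\tau_N$, the assertion follows directly from (27). For $t<t_1$, choose $n$ with $t_1\le nt\le2t_1$. By (31) and (27),
$$E\Delta(t)\ge E\Delta(nt)\ge c(\ln N)^{1/22}\to\infty .$$
On the other hand, $\Delta(t)$ is $d$-Lipschitz by (6) and (8), so its variance is bounded by (9). Hence $P(\Delta(t)\le\varepsilon)\to0$.

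*Part (c).* The increments of $\bar h_t$ over distances up to $c_1\ln N$ have variance at most $Cc_1\ln N/t$, and there are $N^{1+o(1)}$ such pairs. For small $c_1$, a union bound and (30) give the first assertion.

By (6) and (8), the mean of $\bar u_t$ over a cube of radius $r$ has Lipschitz constant $Cr^{-1/2}$. Its modulus therefore exceeds $\varepsilon/4$ with probability at most $Ce^{-c\varepsilon^2r}$. For large $c_2$, a union bound over cubes gives the second assertion. ∎

Parts (b) and (c) identify what hides the symmetry. For $t=\alpha\tau_N$ with $\alpha<1$, some averaged position is displaced by more than $\varepsilon$, and the whole surrounding region of radius $c_1\ln N$ is displaced with it. No coherent shift of this magnitude extends over the radius $c_2\ln N$. In lattice units, the relevant fluctuations thus have
$$l_f\asymp\ln N,\qquad 1\ll l_f\ll L,\qquad \tau_N\asymp l_f^2 .$$

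For this class of crystals, the principle proposed in [1] becomes a theorem, and it is sharpened in three respects. The size $l_f$ is derived from the dynamics. The time is quadratic in $l_f$, whereas (1) is linear. The strong inequality in (1) is replaced by a threshold exact up to a factor $1+o(1)$. In addition, (28) carries the large deviations of time averages from linear scalar systems [4] to anharmonic vector ones, where anharmonicity enters only through the elastic tensor.

The theorem concerns overdamped dynamics and convex energy. It does not cover inertial motion, for which a law linear in $l_f$ may well hold. Nor does it cover vacancies, so the thermodynamic stability of the two-phase model in [1] is not addressed. It does show that no second phase is needed for the effect: elastic fluctuations alone make the observation time of a perfect crystal grow with its size.
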